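\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Ho}{{\rm H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ct}{\mathbin{\lrcorner}}

\title{Torelli theorems for abelian covers of an arbitrary projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
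\maketitle
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the period map of a smooth, totally ramified abelian cover $f:X\to Y$, where $Y$ is any smooth projective variety of dimension $n\ge2$. We take up the infinitesimal and variational Torelli problems, which Pardini studied in \cite{P2}, and then the generic one. We denote by $G$ the Galois group, by $D_1,\dots,D_r$ the components of the branch divisor $D$, and by $L_\chi^{-1}$ the eigensheaves of $f_*\cO_X$. We fix a very ample divisor $E$ on $Y$, and we write $A>B$ if $A-B$ is ample.

Infinitesimal Torelli for $n$-forms is the injectivity of the cup-product map
\begin{equation}\label{dp}
\Ho^1(X,T_X)\to\textstyle\bigoplus_q\Hom\bigl(\Ho^q(X,\Omega_X^{n-q}),\Ho^{q+1}(X,\Omega_X^{n-q-1})\bigr).
\end{equation}
It has been proved for many simple cyclic covers (\cite{Pe}, \cite{LWP}, \cite{Ko}), and there is later work on cyclic covers of special bases (\cite{KA}, \cite{LP}, \cite{YZ}). For arbitrary $Y$ and $G$, the best result we know is the main theorem of \cite{P2}. Its effective form (\cite[thm.~4.3]{P2}) asks that $D_i-(n+1)E$ and $L_\chi-(n+1)E$ be nef and that
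$$D_i,\ L_\chi,\ K_Y+D_i,\ K_Y+L_\chi\ >\ \tbinom{n-1}{[n/2]}(K_Y+2nE).$$
We obtain a bound that does not involve $n$, $K_Y$ or $G$ (see \ref{main1}):

\begin{thm}\label{intro1}
Assume that $D_i>4E$ for every $i$. If $|G|=2$, assume also that $\Ho^1(Y,T_Y\otimes L^{-1})=0$, where $f_*\cO_X=\cO_Y\oplus L^{-1}$. Then infinitesimal Torelli for $n$-forms holds for $X$.
\end{thm}

The constant $4$ is optimal: the statement fails for double planes branched on a quartic. A variant with no lower bound on the degrees of the $D_i$ contains both effective theorems of \cite{P2}. The extra hypothesis for double covers is part of property $(A)$ of \cite{P2}, and we do not know whether it is necessary. Without it we prove injectivity on the invariant part of $\Ho^1(X,T_X)$. Unlike \cite{P2}, we use all the summands of (\ref{dp}). This is unavoidable, since $p_g(X)$ may be zero.

The variational Torelli problem asks whether a variety is determined by its infinitesimal variation of Hodge structure (IVHS). For high degree, it was solved by Green \cite{Gr} for hypersurfaces of varieties with very ample canonical class, and it was treated by Ivinskis \cite{Iv} for simple cyclic covers. Pardini (\cite[thm.~6.1]{P2}) recovers a \emph{general} $G$-cover from its IVHS with the $G$-action. She assumes that $K_Y$ is very ample, that no nontrivial automorphism of $Y$ preserves the class of a $D_i$, and that each $D_i$ is dominated by a suitable $L_\chi$. We remove these three assumptions and treat \emph{every} smooth cover (see \ref{main2}):

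\begin{thm}\label{intro2}
A $G$-cover with sufficiently ample branch components is determined by its IVHS together with the $G$-action. The IVHS alone determines the pair $(Y,D)$.
\end{thm}

The IVHS alone does not determine $X$, even generically (remark \ref{example}). Nevertheless the Hodge structure alone does (see \ref{main3}):

\begin{thm}\label{intro3}
Let the $D_i$ vary in sufficiently ample linear systems. Then a very general cover $X$ is determined, among all members of the family, by the rational Hodge structure $\Ho^n(X,\Q)$, with neither the polarization nor the $G$-action given.
\end{thm}

Theorem \ref{intro1} is proved by applying the logarithmic Nakano vanishing theorem on blow-ups of diagonals. The use of the diagonal to prove the surjectivity of multiplication maps goes back to \cite{Gr} and \cite{BEL}, and the use of pairs of characters is taken from \cite{P2}. For theorem \ref{intro2} we recognize the rational functions on $Y$ as operators defined on large subspaces of the IVHS. From earlier work we borrow the symmetrizer and the orbit argument of Donagi \cite{Do}, the description of a variety by tensors of rank one (\cite{Iv}, \cite{P2}), and the separation of the $D_i$ by characters (\cite{P2}). The passage from Hodge structures to IVHS follows \cite{CDT} and \cite{Vo}.

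Section 1 recalls the facts on covers and the vanishing theorem that we need. Sections 2 and 3 study the diagonal and the cup product, and section 4 proves theorem \ref{intro1}. Section 5 contains lemmas on sufficiently ample line bundles, which are applied in sections 6 and 7 to prove theorems \ref{intro2} and \ref{intro3}.

\paragraph{Notation and conventions:} We work over $\C$. Line bundles are written additively, and $\cV(F)$ means $\cV\otimes F$. We put $K=K_Y$ and omit $Y$ from cohomology groups. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$. Normal crossing divisors have smooth components.

\section{Abelian covers and vanishing theorems}

The facts recalled here can be found in \cite{P1} and \cite[\S1]{P2}. Let $G$ be an abelian group of order $m\ge2$, with character group $G^*$. A \emph{$G$-cover} will be a Galois cover $f:X\to Y$ with group $G$ such that $X$ is smooth and the inertia groups $H_i$ of the $D_i$ generate $G$. The divisor $D$ has normal crossings, and $H_i$ is cyclic, say of order $m_i$.

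A local generator of $L_\chi^{-1}=(f_*\cO_X)^{(\chi)}$ vanishes along $f^{-1}(D_i)$ to an order $a$ with $0\le a<m_i$. We put $\alpha_i(\chi)=a/m_i$. Modulo $\Z$, the map $\alpha_i$ is a homomorphism on $G^*$ with kernel $H_i^\perp$. Let $I_\chi=\{i:\alpha_i(\chi)\ne0\}$, and set
$$D_\chi=\sum_{i\in I_\chi}D_i,\qquad \Delta_\chi=\sum_{\alpha_i(\chi)\ne1-1/m_i}D_i,\qquad D_{\phi,\psi}=\sum_{\alpha_i(\phi)+\alpha_i(\psi)\ge1}D_i.$$
Then $D_{\phi,\psi}$ is contained in each of $D_\phi$, $D_\psi$ and $\Delta_{\phi\psi}$. Moreover
\begin{equation}\label{rel}
L_\phi+L_\psi\sim L_{\phi\psi}+D_{\phi,\psi},\qquad mL_\chi\sim\textstyle\sum_i m\alpha_i(\chi)D_i.
\end{equation}
The \emph{building data} $(D_i,\alpha_i,L_\chi)$ determine the cover.

If $D_i$ meets $D_j$, then $H_i\cap H_j=0$. So when the $D_i$ are ample we have $r\le m$, and for $i\ne j$ the values $\alpha_i(\chi)$ and $\alpha_j(\chi)$ can be prescribed independently.

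Put $V_i=\Ho^0(\cO(D_i))$ and $V=\bigoplus V_i$. Letting the equations $s_i\in V_i$ of the $D_i$ vary, one obtains a family of $G$-covers $X_s$ over an open set $W\subset V$.

For a normal crossing divisor $C$ one has $\Omega_Y^{n-q}(\log C)=\wedge^qT_Y(-\log C)(K+C)$. By \cite[prop.~1.2]{P2} and (\ref{rel}), the eigensheaves are therefore
\begin{equation}\label{eigen}
\begin{aligned}
(f_*T_X)^{(\chi)}&=T_Y(-\log\Delta_\chi)(-L_\chi),\\
(f_*\Omega_X^p)^{(\chi)}&=\Omega_Y^p(\log D_\chi)(-L_\chi),\\
(f_*\Omega_X^{n-q})^{(\chi^{-1})}&=\wedge^qT_Y(-\log D_\chi)(K+L_\chi).
\end{aligned}
\end{equation}

For a normal crossing divisor $B$ on a smooth variety $P$, we write
$$\cP^p(P,B)=\wedge^pT_P(-\log B)\otimes\omega_P.$$
The following is the main theorem of \cite{AMPW}; see also \cite[\S6]{EV}. Coefficients equal to $1$ are allowed because ampleness is an open condition.

\begin{thm}\label{van}
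Let $P$ be smooth and projective, let $B=\sum B_j$ be a normal crossing divisor, and let $\cL$ be a line bundle. Assume that $\cL-\sum b_jB_j$ is ample for some rational numbers $0\le b_j\le1$. Then $\Ho^q(P,\cP^p(P,B)\otimes\cL)=0$ for $q>p$. Dually, $\Ho^q(P,\Omega_P^p(\log B)\otimes\cL^{-1})=0$ for $p+q<\dim P$.
\end{thm}

In particular,
\begin{equation}\label{h0}
\Ho^0(T_Y(-\log C)(F))=0\quad\text{if } K+C>F.
\end{equation}
Since $\Omega^1_Y(2E)$ is globally generated, we also have $\Ho^0(T_Y(-F))=0$ if $F>2E$.

\section{Logarithmic forms and the diagonal}

Let $P$ and $B$ be as above. Let $S\subset P$ be smooth of codimension $N\ge2$ and have normal crossings with $B$. This means that, in suitable local coordinates, $S=\{t_1=\dots=t_N=0\}$ and $B$ is a union of coordinate hyperplanes. Let ${\cal N}$ be the image of $T_P(-\log B)$ in the normal bundle of $S$. It is the normal bundle of $S$ in the intersection of those components of $B$ that contain $S$. Let $\sigma:\tilde P\to P$ be the blow-up of $S$, with exceptional divisor $Z$, and let $\tilde B=\sigma^{-1}(B\cup S)_{\rm red}$.

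\begin{lem}\label{blow}
Let $0\le p<N$. For $c=N-p-1$ and for $c=N-p$, the sheaf $\cP^p(\tilde P,\tilde B)(-cZ)$ has no higher direct images. Its direct image is $\cP^p(P,B)$ in the first case. In the second case it is the kernel of the surjection $\cP^p(P,B)\to\wedge^p{\cal N}\otimes\omega_P$.
\end{lem}
\begin{proof}
The bundle $T_P(-\log B)$ has a local frame consisting of $t_j\partial_j$ if $\{t_j=0\}\subset B$, and of $\partial_j$ otherwise. Call \emph{normal} the members $\partial_j$ of this frame with $j\le N$. They map to a frame of ${\cal N}$, and the other members map to zero.

In a chart of $\tilde P$ where $Z=\{z=0\}$, we have $t_j=zw_j$ for $j\le N$, with one of the $w_j$ equal to $1$. Both $dt_j/t_j$ and $dt_j/z$ are logarithmic there. Taking the former when $\{t_j=0\}\subset B$, and the latter otherwise, we get a frame of $\Omega^1_{\tilde P}(\log\tilde B)$, once we add the differentials or logarithmic differentials of the remaining coordinates. Hence a frame of $T_{\tilde P}(-\log\tilde B)$ is obtained by multiplying the normal members by $z$.

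Now $\omega_{\tilde P}=\sigma^*\omega_P((N-1)Z)$. So, locally over $P$, our sheaf is a direct sum of line bundles $\cO((N-1-c-\nu)Z)$, one for each product of $p$ members of the frame, where $\nu$ is the number of normal factors. All the exponents lie between $0$ and $N-1$, except that the exponent is $-1$ when $c=N-p$ and $\nu=p$. The lemma follows, since $R\sigma_*\cO(jZ)=\cO_P$ for $0\le j<N$ and $R\sigma_*\cO(-Z)={\cal I}_S$.
\end{proof}

Let $C=\sum C_j$ be a normal crossing divisor on $Y$. A \emph{stratum} is a nonempty intersection $S=\bigcap_{j\in J}C_j$ with $k=|J|\le n-1$. The case $J=\emptyset$, $S=Y$ is included.

\begin{defn}\label{pos}
Let $A$ be an ample line bundle and $A'$ a nef one. The triple $(C,A,A')$ is \emph{positive along $S$} if one of the following holds.

$(\alpha)$ There are rational numbers $0\le b_j\le1$ $(j\in J)$, with sum $b$, such that
$$A-\textstyle\sum b_jC_j>(k+1-b)E\quad\text{and}\quad A'>(k+1-b)E.$$

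$(\beta)$ $C=S$ is smooth and ample, and $A-tC>2E$, $A'+tC>2E$ for some rational number $0\le t\le1$.

The triple is \emph{positive} if it is positive along every stratum. In that case $A'$ is ample, by $(\alpha)$ for $S=Y$.
\end{defn}

\begin{prop}\label{surj}
Let $(C,A,A')$ be positive along $S$. Put $p=\dim S-1$ and ${\cal Q}=\wedge^pT_S(K+A+K_S+A')$. Then $\Ho^{p+1}(S,{\cal Q})=0$, and $\Ho^p(S,{\cal Q})$ is spanned by the products $\theta|_S\wedge\theta'$, where $0\le q\le p$ and
$$\theta\in\Ho^q(Y,\wedge^qT_Y(-\log C)(K+A)),\qquad \theta'\in\Ho^{p-q}(S,\wedge^{p-q}T_S(K_S+A')).$$
\end{prop}
\begin{proof}
We use the following data:
$$\begin{array}{llll}
(\alpha)& P=Y\times S,& B=C\times S,& \cL=A\boxtimes A';\\
(\beta)& P=Y\times Y,& B=C\times Y+Y\times C,& \cL=A\boxtimes(A'+C).
\end{array}$$
Embed $S$ diagonally in $P$. It has normal crossings with $B$, and ${\cal N}=N_{S/S\times S}=T_S$. So we have an exact sequence
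$$0\to\cK\to\cP^p(P,B)\otimes\cL\to{\cal Q}\to0.$$
By the K\"unneth formula and theorem \ref{van}, the middle term has no cohomology in degrees $>p$. In degree $p$ its cohomology is a sum of tensor products of groups $\Ho^q(\cP^q)$ of the two factors, and these map to products $\pm\theta|_S\wedge\theta'$. It therefore suffices to show that $\Ho^j(\cK)=0$ for $j>p$.

We use two facts. First, if $\Delta\subset Y\times Y$ is the diagonal, then ${\cal I}_\Delta(E\boxtimes E)$ is globally generated, because $E$ is very ample. Second, the sum of a nef and relatively ample class and the pull-back of an ample class is ample.

\emph{Case $(\alpha)$.} Blow up $S$. Here $N=n$ and $N-p=k+1$. By lemma \ref{blow}, $\cK$ has the same cohomology as $\cP^p(\tilde P,\tilde B)\otimes(\sigma^*\cL-(k+1)Z)$. For $j\in J$, the strict transform of $C_j\times S$ is $\tilde B_j=\sigma^*(C_j\times S)-Z$. Thus
$$\sigma^*\cL-(k+1)Z-\textstyle\sum b_j\tilde B_j=\sigma^*\bigl((A-\sum b_jC_j)\boxtimes A'\bigr)-(k+1-b)Z.$$
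The ideal of $S$ in $P$ is the restriction of ${\cal I}_\Delta$, so $\sigma^*(E\boxtimes E)-Z$ is nef and $\sigma$-ample. By $(\alpha)$, the displayed class is ample, and theorem \ref{van} applies.

\emph{Case $(\beta)$.} Here $p=n-2$. Let $P_1\to P$ be the blow-up of $S$, for which $N=n+1$ and $N-p=3$. The strict transform $\Delta_1$ of $\Delta$ is smooth of codimension $n$. It is transversal to $Z$ and disjoint from the strict transforms $\tilde B_1$, $\tilde B_2$ of $C\times Y$, $Y\times C$. Also ${\cal I}_\Delta\cO_{P_1}={\cal I}_{\Delta_1}(-Z)$.

Let $P_2\to P_1$ be the blow-up of $\Delta_1$, with exceptional divisor $Z'$. For this blow-up $N-p-1=1$. Let $\sigma:P_2\to P$ be the composite map, and keep the same names for the pull-backs of $Z$, $\tilde B_1$, $\tilde B_2$. By the two cases of lemma \ref{blow}, $\cK$ has the same cohomology as
$$\cP^p(P_2,\tilde B_1+\tilde B_2+Z+Z')\otimes(\sigma^*\cL-3Z-Z').$$
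Subtracting $t\tilde B_1+(1-t)\tilde B_2+\varepsilon Z+Z'$ from $\sigma^*\cL-3Z-Z'$ leaves
$$2\bigl(\sigma^*(E\boxtimes E)-Z-Z'\bigr)+\Bigl(\sigma^*\bigl((A-tC-2E)\boxtimes(A'+tC-2E)\bigr)-\varepsilon Z\Bigr).$$
The first term is nef and ample relative to $P_1$. For small $\varepsilon>0$, the second is the pull-back of an ample class on $P_1$. So the sum is ample, and theorem \ref{van} applies again.
\end{proof}

\begin{cor}\label{fields}
If $C>4E$ is smooth and $F$ is nef, then $\Ho^0(T_Y(-\log C)(-F))=0$.
\end{cor}
\begin{proof}
The triple $(C,\cO(C),F)$ satisfies $(\beta)$ with $t=1/2$. By Serre duality, the vanishing of $\Ho^{p+1}({\cal Q})$ says that $\Ho^0(C,T_C(-F))=0$. Now use the sequence $0\to T_Y(-C)\to T_Y(-\log C)\to T_C\to0$.
\end{proof}

\section{The algebraic part of the IVHS}

Let $\cW_k\Omega_Y^p(\log C)=\Omega_Y^k(\log C)\wedge\Omega_Y^{p-k}$ be the weight filtration. Residues identify $\cW_k/\cW_{k-1}$ with $\bigoplus\Omega_S^{p-k}$, where $S$ runs over the $k$-fold intersections of components of $C$. Contraction with a section of $T_Y(-\log C)$ preserves $\cW_k$. On $\Omega^{p-k}_S$ it induces, up to sign, contraction with the restriction of that section to $S$.

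\begin{lem}\label{inj}
Let $A$ be ample, let $C\le C'$ be normal crossing divisors, and let $p+q=n$. Then the maps
$$\Ho^q(\cW_k\Omega_Y^p(\log C)(-A))\to\Ho^q(\Omega_Y^p(\log C)(-A))\to\Ho^q(\Omega_Y^p(\log C')(-A))$$
are injective.
\end{lem}
\begin{proof}
The cokernels of the sheaf maps are iterated extensions of sheaves of $(p-j)$-forms, possibly logarithmic, on smooth subvarieties of dimension $n-j$, twisted by $-A$. By theorem \ref{van}, these have no $\Ho^{q-1}$.
\end{proof}

\begin{prop}\label{key}
Let $(C,A,A')$ be positive, and let
$$0\ne\xi\in\Ho^1(\Omega_Y^{n-1}(\log C)(-K-A-A')).$$
Then there are $q$ and $\theta\in\Ho^q(\wedge^qT_Y(-\log C)(K+A))$ such that $\theta\ct\xi$ is nonzero in $\Ho^{q+1}(\Omega_Y^{n-1-q}(\log C)(-A'))$.
\end{prop}
\begin{proof}
Choose $k$ minimal such that $\xi$ comes from a class $\xi_k$ with values in $\cW_k$. Then $k\le n-1$. By minimality, for some stratum $S$ of codimension $k$ the residue
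$$\xi_S\in\Ho^1(S,\Omega_S^p(-K-A-A')),\qquad p=n-k-1,$$
of $\xi_k$ is nonzero. This group is Serre dual to $\Ho^p(S,{\cal Q})$. By proposition \ref{surj}, $\xi_S$ pairs nontrivially with some product $\theta|_S\wedge\theta'$. Hence $\theta|_S\ct\xi_S\ne0$. Up to sign this class is a residue of $\theta\ct\xi_k$, so $\theta\ct\xi_k\ne0$. Lemma \ref{inj} now gives $\theta\ct\xi\ne0$.
\end{proof}

Call a pair of characters $\{\phi,\psi\}$ \emph{good} if, in one of the two orders, the triple $(D_{\phi,\psi},L_\phi,L_\psi)$ is positive.

\begin{cor}\label{pair}
Let $\xi\in\Ho^1(X,T_X)^{(\chi)}$ lie in the kernel of (\ref{dp}), and let $\{\phi,\psi\}$ be a good pair with $\phi\psi=\chi$. Then $\xi$ maps to zero in $\Ho^1(T_Y(-\log D_{\phi,\psi})(-L_\chi))$.
\end{cor}
\begin{proof}
Put $C=D_{\phi,\psi}$. By (\ref{rel}),
$$T_Y(-\log C)(-L_\chi)=\Omega_Y^{n-1}(\log C)(-K-L_\phi-L_\psi).$$
Let $\bar\xi$ be the image of $\xi$. By (\ref{eigen}), the action of $\xi$ on the $\phi^{-1}$-eigenspace is, up to sign, the composite
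\begin{multline*}
\Ho^q(\wedge^qT_Y(-\log D_\phi)(K+L_\phi))\to\Ho^q(\wedge^qT_Y(-\log C)(K+L_\phi))\\
\xrightarrow{\ \ct\bar\xi\ }\Ho^{q+1}(\Omega_Y^{n-1-q}(\log C)(-L_\psi))\to\Ho^{q+1}(\Omega_Y^{n-1-q}(\log D_\psi)(-L_\psi)).
\end{multline*}
Indeed, the two underlying pairings of locally free sheaves agree where $f$ is \'etale. The last arrow is injective by lemma \ref{inj}, and the first is surjective by the Serre dual of that lemma. So the middle arrow is zero for all $q$, and $\bar\xi=0$ by proposition \ref{key}.
\end{proof}

\section{Infinitesimal Torelli}

\begin{thm}\label{main1}
Let $f:X\to Y$ be a $G$-cover of dimension $n\ge2$, and let $E$ be very ample. Assume one of the following:

(a) $D_i>4E$ for every $i$;

(b) $L_\chi>nE$ for every $\chi\ne1$, and $\Ho^0(T_Y(-\log D_1))=0$.

\noindent If $|G|\ge3$, then (\ref{dp}) is injective. If $|G|=2$, its kernel is contained in the anti-invariant part $\Ho^1(T_Y(-L))$ of $\Ho^1(X,T_X)$.
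\end{thm}

By (\ref{h0}), the second condition in (b) holds if $K+D_1$ is ample. So the hypotheses of theorems 4.2 and 4.3 of \cite{P2} imply (b). They also give $\Ho^1(T_Y(-L))=0$, through property $(A)$ and Serre duality.

\begin{cor}
Infinitesimal Torelli holds for every smooth abelian cover of $\PP^n$, $n\ge2$, whose branch components have degree at least $5$.
\end{cor}
\begin{proof}
The group $\Ho^1(T_{\PP^n}(-d))$ is nonzero only for $n=2$, $d=3$. The corresponding double cover is a K3 surface, for which the statement is classical.
\end{proof}

The kernel of (\ref{dp}) is stable under $G$. In view of corollary \ref{pair}, theorem \ref{main1} is thus a consequence of the next lemma.

\begin{lem}\label{joint}
Assume (a) or (b), and let $\chi\in G^*$, with $\chi=1$ if $|G|=2$. Then the map
$$\Ho^1(T_Y(-\log\Delta_\chi)(-L_\chi))\to\textstyle\bigoplus\Ho^1(T_Y(-\log D_{\phi,\psi})(-L_\chi))$$
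is injective, where the sum runs over the good pairs with $\phi\psi=\chi$.
\end{lem}
\begin{proof}
\emph{Step 1: case (a) with $r=1$.} Here $G$ is cyclic. Write $\alpha_1(\chi)=c/m$.

If $c\le m-2$, choose $\phi$, $\psi$ with
$$m\alpha_1(\phi)=\lceil(m+c)/2\rceil,\qquad m\alpha_1(\psi)=\lfloor(m+c)/2\rfloor.$$
Then $D_{\phi,\psi}=D=\Delta_\chi$. Both exponents are at least $1/3$, so $(\alpha)$ holds along $Y$. Along $D$, condition $(\beta)$ holds with $t=(\alpha_1(\phi)-\alpha_1(\psi))/2$, since both classes that occur in it are $\equiv\frac{m+c}{2m}D$.

If $c=m-1$, then $m\ge3$. Take $m\alpha_1(\phi)=\lceil c/2\rceil$ and $m\alpha_1(\psi)=\lfloor c/2\rfloor$. Then $D_{\phi,\psi}=0=\Delta_\chi$. Both exponents are at least $1/4$, so the pair is good. In either case the lemma is clear.

\emph{Step 2: good pairs in case (a) with $r\ge2$.} We claim that $\{\phi,\psi\}$ is good if $a=\sum_j\alpha_j(\phi)$ and $a'=\sum_j\alpha_j(\psi)$ are both at least $1/2$. We may assume that $a\ge a'$. Consider a stratum of $D_{\phi,\psi}$, with index set $J$ and $k=|J|$, and put $b=\max(0,k+1-4a')$. Then
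$$a\ge\textstyle\sum_{j\in J}\alpha_j(\phi)\ge k-a'\ge k+1-4a'.$$
So we can write $b=\sum_{j\in J}b_j$ with $0\le b_j\le\alpha_j(\phi)$. We have $4a'\ge k+1-b$. We also have $a-b\ge a'$: this is clear if $b=0$, and otherwise $a-b\ge3a'-1\ge a'$. By (\ref{rel}), both $L_\phi-\sum b_jD_j$ and $L_\psi$ are numerically combinations of the $D_j$ with nonnegative coefficients of sum at least $a'$. Since $D_j>4E$, both are $>4a'E$, and $(\alpha)$ holds. This proves the claim.

Given $i\ne j$, choose $\phi$, $\psi$ with $\phi\psi=\chi$, $\alpha_i(\phi)=1-1/m_i$ and $\alpha_j(\psi)=1-1/m_j$. This pair is good by the claim. Moreover, $D_{\phi,\psi}$ contains each of $D_i$, $D_j$ that is contained in $\Delta_\chi$.

\emph{Step 3: good pairs in case (b).} Every pair of nontrivial characters is good, by $(\alpha)$ with all $b_j=0$. By our assumption on $\chi$, there is such a pair with product $\chi$. If $D_i\le\Delta_\chi$, choose $\phi$ with $\alpha_i(\phi)=1-1/m_i$. This gives a good pair with $D_i\le D_{\phi,\psi}$. If $\chi=1$, then for each $j$ there is a $\phi$ that is nontrivial on both $H_1$ and $H_j$, because $G^*$ is not the union of two proper subgroups. For this $\phi$ we have $D_1\cup D_j\subset D_{\phi,\phi^{-1}}$.

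\emph{Step 4: conclusion.} Let $\xi$ be in the kernel. Since a good pair exists, $\xi$ maps to zero in $\Ho^1(T_Y(-L_\chi))$. So $\xi$ is the coboundary of a collection
$$\nu_i\in\Ho^0(\cO_{D_i}(D_i-L_\chi)),\qquad D_i\le\Delta_\chi.$$
For each good pair there is a section $v_{\phi,\psi}$ of $T_Y(-L_\chi)$ whose normal component along each $D_i\le D_{\phi,\psi}$ is $\nu_i$. It suffices to find a single section with normal component $\nu_i$ along every $D_i\le\Delta_\chi$. We may assume that $\Delta_\chi\ne0$.

In case (b) with $\chi\ne1$, we have $\Ho^0(T_Y(-L_\chi))=0$, so all the $\nu_i$ vanish by step 3. In the remaining cases, fix $D_i\le\Delta_\chi$, with $i=1$ in case (b). Then $\Ho^0(T_Y(-\log D_i)(-L_\chi))=0$, by corollary \ref{fields} or by hypothesis. Hence the sections $v_{\phi,\psi}$ with $D_i\le D_{\phi,\psi}$ all coincide. By steps 2 and 3, these divisors $D_{\phi,\psi}$ cover $\Delta_\chi$.
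\end{proof}

\begin{rem}
Let $X\to\PP^2$ be the double cover branched on a smooth quartic, and let $E$ be a line. Then $D\sim4E$, $L\sim2E$ and $\Ho^1(T_{\PP^2}(-L))=0$. The surface $X$ is a del Pezzo surface with $h^1(T_X)=6$, and the map (\ref{dp}) is zero. So ``ample'' cannot be weakened to ``nef'' in either (a) or (b).
\end{rem}

\section{Sufficiently ample line bundles}

A statement holds for $F\gg0$ if there is a $t$ such that it holds whenever $F>tE$. In this section $t$ depends only on $Y$, $E$ and $m$. A number is \emph{bounded} if it is bounded in terms of the same data. We freely use Fujita's vanishing theorem and Castelnuovo--Mumford regularity with respect to $E$ (\cite[1.4.35 and \S1.8]{La}).

Put $\ell=4m$. A subspace of $\Ho^0(F)$ is \emph{large} if its codimension is at most $\ell^{-n-2}h^0(F)$.

\begin{lem}\label{large}
Let $F\gg0$.

i) The ratio $h^0(F-E)/h^0(F)$ tends to $1$ as $t\to\infty$.

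ii) There is a very ample $N$ such that $F-\ell N$ lies in a fixed finite subset of $\Pic(Y)$. Put $F_0=F-(\ell-1)N$, and choose $u,v\in\Ho^0(N)$ without common component. Then every large subspace of $\Ho^0(F)$ contains all the products $u^jv^{\ell-1-j}x$, $0\le j<\ell$, for some nonzero $x\in\Ho^0(F_0)$.

iii) An automorphism of the pair $(Y,F)$ that fixes a subspace of bounded codimension of $\Ho^0(F)$ pointwise is the identity.
\end{lem}
\begin{proof}
If $F>tE$, then $F^jE^{n-j}\le t^{j-n}F^n$. A fixed subvariety of dimension $j$ is a component of a complete intersection of multiples of $E$. So its degree with respect to $F$ is at most a constant times $F^jE^{n-j}$. Kodaira vanishing and Riemann--Roch now give
$$h^0(F+R)=(1+O(1/t))F^n/n!$$
for each fixed $R$. This proves i).

The group $\Pic(Y)/\ell\,\Pic(Y)$ is finite, so $N$ exists. By the estimate above, $h^0(F_0)/h^0(F)$ tends to $\ell^{-n}$. The requirement in ii) imposes at most $\ell^{-n-1}h^0(F)$ linear conditions on $x$, so it can be met.

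Similarly, the subspace in iii) contains $x\Ho^0(E)$ for some nonzero $x\in\Ho^0(F-E)$. So the automorphism fixes all ratios of sections of $E$. It is therefore the identity on $Y$, and then also on $F$.
\end{proof}

Fix $k\ge1$ such that $\cO_Y$ is $k$-regular. Part i) of the next lemma is a form of the symmetrizer lemma of \cite{Do} and \cite{Gr}. Part ii) is a variant of \cite[prop.~5.1]{Iv}.

\begin{lem}\label{syz}
Let $F\gg0$.

i) Let $\cV$ be a vector bundle with $\Ho^0(\cV(2kE))=0$. Then multiplication
$$\Ho^1(\cV(-F))\to\Hom(\Ho^0(F),\Ho^1(\cV))$$
is injective. Its image consists of the maps $\lambda$ such that $\sum u_j\lambda(x_j)=0$ whenever $\sum u_jx_j=0$, with $x_j\in\Ho^0(F)$ and $u_j\in\Ho^0(kE)$.

ii) Let $\mu\ne0$ be a linear form on $\Ho^0(F)$. Assume that the bilinear form $\mu(ux)$ on $\Ho^0(E)\times\Ho^0(F-E)$ has rank at most $1$. Then $\mu$ is evaluation at a point of $Y$.
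\end{lem}
\begin{proof}
i) The kernel of the evaluation map of a $0$-regular sheaf on $Y$ is $k$-regular. Applying this twice, we get an exact sequence
$$R_2\otimes\cO(-2kE)\to R_1\otimes\cO(-kE)\to\Ho^0(F)\otimes\cO\to F\to0,$$
where $R_1$ is the space of relations in the statement. Dualize, tensor with $\cV$ and take cohomology. Since $\cV(kE)$ and $\cV(2kE)$ have no sections, the assertion follows.

ii) We may assume that $F-E$ is $0$-regular. Then $\Ho^0(E)\otimes\Ho^0(F-E)\to\Ho^0(F)$ is onto; call its kernel $R$. On the projective space of $|E|$, the sheaf $F-E$ is the cokernel of $R\otimes\cO(-1)\to\Ho^0(F-E)\otimes\cO$. Write $\mu(ux)=\lambda(u)\nu(x)$. Since $\lambda\otimes\nu$ kills $R$, the form $\nu$ is a nonzero linear form on the fibre of this cokernel at the point $[\lambda]$. So $[\lambda]\in Y$, and $\lambda$, $\nu$, $\mu$ are evaluations at this point.
\end{proof}

From now on, $f$ is a $G$-cover with $D_i\gg0$ for all $i$. Fix $\chi\ne1$ and write
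$$C=D_\chi,\qquad \cG=T_Y(-\log C),\qquad M=K+L_\chi.$$
By (\ref{rel}), $M\gg0$, the class $C-L_\chi$ is nef, and $K+C-M=L_{\chi^{-1}}$ is the sum of $C/m$ and a nef class.

For $i\in I_\chi$, let $e_i\in\Ho^1(\cG(-D_i))$ be the coboundary of $1\in\Ho^0(\cO_{D_i})$ in the twist by $-D_i$ of
\begin{equation}\label{ei}
0\to\cG\to T_Y(-\log(C-D_i))\to\cO_{D_i}(D_i)\to0.
\end{equation}
We put $T_\chi=\sum_{i\in I_\chi}V_ie_i\subset\Ho^1(\cG)$. The kernel of $\bigoplus_{i\in I_\chi}V_i\to T_\chi$ has dimension at most $r+h^0(T_Y)$, which is bounded.

Call a line bundle $F$ \emph{admissible} if $K+C-F>C/2m$. Apply lemma \ref{large} ii) to $M$, or to $D_i$ with $i\in I_\chi$. The resulting $N$ and $F_0$ are ample and $<C/2m$. Hence $M+N$ and $M+F_0$ are admissible. If $F$ is admissible, then so is $F-N$, and $\Ho^0(\cG(F+N))=0$ by (\ref{h0}). The Koszul complex of $u,v$ then shows that
\begin{equation}\label{pencil}
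(u,v):\Ho^1(\cG(F-N))\to\Ho^1(\cG(F))^{\oplus2}\quad\text{is injective.}
\end{equation}

\begin{lem}\label{lowrank}
Let $F$ be admissible and let $y\in\Ho^0(F)$. Assume that, for each $i\in I_\chi$, we have $yae_i=0$ for all $a$ in a large subspace of $V_i$. Then $y=0$.
\end{lem}
\begin{proof}
Apply lemma \ref{large} ii) to this subspace of $V_i$. We get $x\ne0$ such that $yxe_i$ is killed by all monomials of degree $\ell-1$ in $u,v$. Repeated use of (\ref{pencil}) gives $yxe_i=0$. Since $K+C>F+F_0$, (\ref{h0}) gives
$$\Ho^0\bigl(T_Y(-\log(C-D_i))(F+F_0-D_i)\bigr)=0.$$
So $yx$ vanishes on $D_i$, by (\ref{ei}). The section $x$ does not vanish on $D_i$, because $D_i>F_0$. Hence $y$ vanishes on $D_i$ for every $i\in I_\chi$. Finally $C-F>C/2m-K>0$, so $y=0$.
\end{proof}

The next proposition recognizes the rational functions on $Y$. For a subspace $\Pi\subset\Ho^1(\cG)^{\oplus2}$, put
$$\cR(F)=\{(y_1,y_2)\in\Ho^0(F)^{\oplus2}:\ \xi_1y_1=\xi_2y_2\ \text{ for all }(\xi_1,\xi_2)\in\Pi\}.$$

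\begin{prop}\label{rankone}
Assume that $\{a\in V_i:ae_i\in{\rm pr}_1\Pi\}$ is large for every $i\in I_\chi$, and that ${\rm pr}_2\cR(M)$ is large. Then there is a rational function $h$ on $Y$ such that $y_1=hy_2$ for all $(y_1,y_2)\in\cR(M)$.
\end{prop}
\begin{proof}
By lemma \ref{lowrank}, ${\rm pr}_2$ is injective on $\cR(F)$ for every admissible $F$. Apply lemma \ref{large} ii) to ${\rm pr}_2\cR(M)$, obtaining $N$, $u$, $v$, $F_0$ and $x$.

Let $F=M-jN$ with $j\ge0$, and let $y\in\Ho^0(F-N)$. We claim that if $uy$ and $vy$ lie in ${\rm pr}_2\cR(F)$, then $y\in{\rm pr}_2\cR(F-N)$. Suppose that $(z,uy)$ and $(w,vy)$ lie in $\cR(F)$. Then $(vz-uw,0)\in\cR(F+N)$, so $vz=uw$. Thus $z=uy'$ and $w=vy'$ for some $y'\in\Ho^0(F-N)$. For $(\xi_1,\xi_2)\in\Pi$, the class $\xi_1y'-\xi_2y$ is killed by $u$ and $v$, so it vanishes by (\ref{pencil}). This proves the claim.

After $\ell-1$ such steps we find $(x',x)\in\cR(F_0)$. If $(y_1,y_2)\in\cR(M)$, then $(xy_1-x'y_2,0)\in\cR(M+F_0)$. Since $M+F_0$ is admissible, $xy_1=x'y_2$. So we can take $h=x'/x$.
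\end{proof}

\section{A variational Torelli theorem}

Let $T\subset\Ho^1(T_Y(-\log D))$ be the image of the Kodaira--Spencer map $\kappa:V\to\Ho^1(X,T_X)$ of the family $\{X_s\}$. By the \emph{IVHS} of the cover we mean its first piece
$$\rho:T\otimes\Ho^0(X,\omega_X)\to\Ho^1(X,\Omega_X^{n-1}).$$
An isomorphism of IVHS is a pair of linear isomorphisms $\tau:T\to T'$ and $\beta:\Ho^0(\omega_X)\to\Ho^0(\omega_{X'})$ such that $\tau\otimes\beta$ maps $\ker\rho$ onto $\ker\rho'$.

By (\ref{eigen}), $\Ho^0(\omega_X)=\bigoplus U_\chi$, where $U_\chi=\Ho^0(K+L_\chi)$. The map $\rho$ vanishes on $T\otimes U_1$. For $\chi\ne1$, it is induced on $T\otimes U_\chi$ by the natural surjection $T\to T_\chi$ and the product
$$\rho_\chi:T_\chi\otimes U_\chi\to\Ho^1(\cG(M)).$$
By lemma \ref{syz} i) and (\ref{h0}), no nonzero element of $T_\chi$ annihilates $U_\chi$. By lemma \ref{joint}, $T\to\bigoplus_{\chi\ne1}T_\chi$ is injective. So the elements of $V$ that act trivially are exactly those of $\ker\kappa$. In particular, an isomorphism in the sense of \cite[thm.~6.1]{P2} induces one in our sense.

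\begin{thm}\label{main2}
Fix smooth projective varieties $Y$, $Y'$ of dimension $n\ge2$ and finite abelian groups $G$, $G'$. Let $X\to Y$ be a $G$-cover and $X'\to Y'$ a $G'$-cover, with branch components sufficiently ample in terms of these data. Assume that their IVHS are isomorphic.

i) There is an isomorphism $g:Y\to Y'$ with $g(D)=D'$.

ii) If $G=G'$ and $\beta$ commutes with the action of $G$, then $g$ can be chosen so that it lifts to a $G$-equivariant isomorphism $X\to X'$.
\end{thm}

Bounds may now depend on $Y'$ and $G'$ as well, and primes denote the objects attached to $X'$. We call two subspaces \emph{close} if their intersection has bounded codimension in both. Before proving the theorem, we treat a single character.

\begin{prop}\label{single}
Let $\chi$, $\chi'$ be nontrivial characters, and number the branch components so that $I_\chi=I'_{\chi'}=I$. Let $\tau:T_\chi\to T'_{\chi'}$ and $\beta:U_\chi\to U'_{\chi'}$ be isomorphisms such that $\tau\otimes\beta$ maps $\ker\rho_\chi$ onto $\ker\rho'_{\chi'}$. Assume that $\tau(V_ie_i)$ is close to $V_i'e_i'$ for all $i\in I$.

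Then there are isomorphisms $g:Y\to Y'$, $M\cong g^*M'$ and $\cO(D_i)\cong g^*\cO(D'_i)$ $(i\in I)$ with the following properties. The second induces $\beta$, and the maps $h_i:V_i\to V_i'$ induced by the last ones satisfy $\tau(ae_i)=h_i(a)e_i'$.
\end{prop}
\begin{proof}
\emph{Step 1: construction of $g$.} Let $E'$ be the fixed very ample divisor on $Y'$, and let $u,v\in\Ho^0(E')$ be nonzero. Put
$$\Pi=\bigl\{(\tau^{-1}(u\eta),\tau^{-1}(v\eta)):\ \eta\in\textstyle\sum_{i\in I}\Ho^0(D_i'-E')e_i'\bigr\}.$$
For $y\in\Ho^0(M'-E')$ we have $(u\eta)(vy)=(v\eta)(uy)$. Hence $(\beta^{-1}(vy),\beta^{-1}(uy))$ lies in $\cR(M)$. The difference $\dim V_i-\dim V_i'$ is bounded in absolute value, and $h^0(M)=h^0(M')$. So lemma \ref{large} i) on $Y'$ and the closeness assumption give the hypotheses of proposition \ref{rankone}. We conclude that
$$\beta^{-1}(vy)\,\beta^{-1}(uz)=\beta^{-1}(uy)\,\beta^{-1}(vz)\qquad\text{for all }y,z\in\Ho^0(M'-E').$$
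This holds for all $u$, $v$. Therefore the composite of $\beta^{-1}$ with evaluation at any point of $Y$ satisfies the hypothesis of lemma \ref{syz} ii) on $Y'$. So the projective isomorphism defined by $\beta$ maps $Y$, embedded by $M$, into $Y'$, embedded by $M'$. It maps $Y$ onto $Y'$, since the dimensions agree.

We now identify $Y=Y'$ and $M=M'$ so that $\beta$ is the identity.

\emph{Step 2: construction of $h_i$.} The class $mL_{\chi'^{-1}}'$, with $m$ replaced by $|G'|$ if this is larger, exceeds $L'_{\chi'}=L_\chi$ by a nef class. So $K+C'-M\gg0$ with respect to $E$. By (\ref{h0}), lemma \ref{syz} i) applies to $\cV=\cG'$ and to $\cV=\cG'(M)$.

Suppose that $\sum u_ja_j=0$, with $a_j\in V_i$ and $u_j\in\Ho^0(kE)$. For every $y\in\Ho^0(M-kE)$, the tensor $\sum a_je_i\otimes u_jy$ lies in $\ker\rho_\chi$. Hence $y\sum u_j\tau(a_je_i)=0$. The injectivity statement of lemma \ref{syz} i), for $F=M-kE$, gives $\sum u_j\tau(a_je_i)=0$. The same lemma, for $F=\cO(D_i)$, then provides $\eta\in\Ho^1(\cG'(-D_i))$ such that $\tau(ae_i)=a\eta$ for all $a\in V_i$.

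Since $n\ge2$ and $D_i\gg0$, we have $\Ho^1(T_Y(-D_i))=\Ho^1(\cO(-D_i))=0$. It follows that $\eta=\sum_{j\in I}c_je_j'$ with $c_j\in\Ho^0(D_j'-D_i)$. Suppose that $c_j\ne0$ for some $j\ne i$. Then the subspace $\{(ac_j)_j:a\in V_i\}$ of $\bigoplus V_j'$ meets $V_i'$ only in $0$. So $\tau(V_ie_i)\cap V_i'e_i'$ has bounded dimension, which contradicts closeness.

Thus $\eta=c_ie_i'$, and $c_i\ne0$. By symmetry, $D_i-D_i'$ also has a nonzero section. So $c_i$ is an isomorphism, and we let $h_i$ be multiplication by $c_i$.
\end{proof}

\begin{cor}\label{scalar}
In proposition \ref{single}, assume that $Y=Y'$, that $D_i=D_i'$ for $i\in I$, and that $\tau$ is the identity. Then $\beta$ is induced by an isomorphism of line bundles $M\cong M'$ on $Y$. In particular, if $X=X'$ and $\chi=\chi'$, then $\beta$ is a scalar.
\end{cor}
\begin{proof}
The map $h_i-1$ has bounded rank, so $g$ is the identity by lemma \ref{large} iii).
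\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
\emph{Step 1: matching the characters.} Regard $\Ho^0(\omega_X)$ and the image of $\rho$ as a representation of the quiver with two vertices and with $T$ as space of arrows. It is the direct sum of the representations defined by the $U_\chi$. For $\chi=1$ we get a sum of one-dimensional representations. For $\chi\ne1$ we get an indecomposable one, because its automorphisms are scalars by corollary \ref{scalar}.

By the Krull--Schmidt theorem, there are a bijection $\chi\mapsto\chi'$ of nontrivial characters and isomorphisms $\beta_\chi:U_\chi\to U'_{\chi'}$ compatible with $\tau$. In case ii) we take $\chi'=\chi$. Since $T_\chi$ is the quotient of $T$ by the annihilator of $U_\chi$, the map $\tau$ induces isomorphisms $T_\chi\to T'_{\chi'}$.

\emph{Step 2: matching the components.} For a set $\Xi$ of nontrivial characters, put $I_\Xi=\bigcup_{\chi\in\Xi}I_\chi$. The common annihilator in $T$ of the $U_\chi$, $\chi\in\Xi$, is close to $\sum_{i\notin I_\Xi}\kappa(V_i)$. The kernel of $\kappa$ has bounded dimension, while the $\dim V_i$ are as large as we wish. So the inclusions among the sets $I_\Xi$ can be read off from these annihilators, and they are preserved by $\chi\mapsto\chi'$.

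The complement of the index $i$ is $I_\Xi$ for $\Xi=H_i^\perp\setminus\{1\}$. These complements are therefore the maximal proper members of the family $\{I_\Xi\}$. Hence we can number the components so that $I_\chi=I'_{\chi'}$ for all $\chi$, and so that $\tau\kappa(V_i)$ is close to $\kappa'(V_i')$ for all $i$.

Proposition \ref{single} now gives, for each $\chi\ne1$, an isomorphism $g_\chi$ with $g_\chi^*L'_{\chi'}\cong L_\chi$, together with maps $h_{\chi,i}$ for $i\in I_\chi$.

\emph{Step 3: independence of $\chi$.} Let $i\in I_\chi\cap I_\phi$ and $a\in V_i$. Both $h_{\chi,i}(a)$ and $h_{\phi,i}(a)$ have the same image as $\tau\kappa(a)$ in $\Ho^1(T_{Y'}(-\log D_i'))$. So $h_{\chi,i}-h_{\phi,i}$ has bounded rank. By lemma \ref{large} iii), $g_\chi=g_\phi$ and $h_{\chi,i}=h_{\phi,i}$.

Any two indices lie in a common $I_\chi$, so all the $g_\chi$ coincide. Use this common isomorphism and the $h_i$ to identify $Y$ with $Y'$ and $V$ with $V'$. Then $D$ and $D'$ are defined by two points $s,s'\in V$. Since $T$ embeds in $\bigoplus T_\chi$, and likewise for $T'$, we have $\ker\kappa=\ker\kappa'$.

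\emph{Step 4: recovering $D$.} This is the argument of \cite{Do}. Let ${\cal A}$ be the identity component of the group of automorphisms of $(Y,\cO(D_1),\dots,\cO(D_r))$. It is a linear algebraic group, so it acts trivially on $\Pic(Y)$. Its Lie algebra is ${\mathfrak g}=\Ho^0(\Sigma)$, where $\Sigma$ is the Atiyah algebra of these line bundles, the dual of the prolongation bundle of \cite[\S2]{P2}. The exact sequence
$$0\to T_Y(-\log D)\to\Sigma\to\textstyle\bigoplus\cO(D_i)\to0$$
shows that $\ker\kappa={\mathfrak g}s$. So ${\mathfrak g}s={\mathfrak g}s'$, and this space contains $s$ and $s'$.

Put $s_t=(1-t)s+ts'$. Then ${\mathfrak g}s_t\subset{\mathfrak g}s$, with equality on a connected open subset of $\C$ that contains $0$ and $1$. Over this subset, the line $\{s_t\}$ is tangent to orbits of constant dimension, so it lies in a single orbit. Thus an element of ${\cal A}$ maps $s$ to $s'$, and i) follows. We may now assume that $D_i=D_i'$ and $L_\chi\cong L'_{\chi'}$.

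\emph{Step 5: proof of ii).} Here $\chi'=\chi$, so $\alpha_i$ and $\alpha_i'$ have the same kernel $H_i^\perp$. By (\ref{rel}),
$$\textstyle\sum_j(\alpha_j(\chi)-\alpha_j'(\chi))D_j\equiv0\qquad\text{for all }\chi.$$
Average this relation over a coset of $H_i^\perp$. For $j\ne i$, both $\alpha_j$ and $\alpha_j'$ take each of the values $0,1/m_j,\dots,1-1/m_j$ equally often on the coset. So these terms cancel, and $\alpha_i=\alpha_i'$. The two covers therefore have the same building data.
\end{proof}

\section{A generic Torelli theorem}

Here ``very general'' means outside a countable union of nowhere dense, locally closed analytic subsets.

\begin{thm}\label{main3}
Fix $Y$ of dimension $n\ge2$ and $G$, and let $\{X_s\}_{s\in W}$ be the family of a $G$-cover with $D_i\gg0$. Let $s\in W$ be very general and let $s'\in W$ be arbitrary. If the Hodge structures $\Ho^n(X_s,\Q)$ and $\Ho^n(X_{s'},\Q)$ are isomorphic, then there is an isomorphism $X_s\to X_{s'}$ that lifts an automorphism of $Y$.
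\end{thm}
\begin{proof}
\emph{Step 1: recovering $(Y,D)$.} By theorem \ref{main1}, the differential of the local period map at $s$ has kernel ${\mathfrak g}s$. By corollary \ref{fields}, this kernel has dimension $\dim{\mathfrak g}$ for every $s$. So $W$ is covered by countably many connected open sets whose local period maps are submersions onto submanifolds $Z_j$ of a flag variety, all of the same dimension.

For each $j$, $j'$ and each rational linear automorphism $\gamma$ of the cohomology, discard the points of $W$ that map to non-interior points of the subset $Z_j\cap\gamma Z_{j'}$ of $Z_j$. For the remaining $s$, an isomorphism of Hodge structures identifies the tangent spaces to the period images at $s$ and $s'$. It therefore induces an isomorphism of IVHS.

By theorem \ref{main2} i), after applying an automorphism of $Y$, the cover $X_{s'}$ becomes a $G$-cover $X_s'$ with the same branch divisor as $X_s$. By (\ref{rel}), there are only finitely many possibilities for its data $(\alpha_i',L_\chi')$. Each of them defines a family $\{X'_t\}$ over $W$. Discard in addition, for each of these families, the proper analytic subsets along which a flat rational isomorphism preserves the Hodge filtration. Our isomorphism then extends to an isomorphism of variations of Hodge structure $\Ho^n(X_t)\cong\Ho^n(X_t')$ over a ball around $s$.

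\emph{Step 2: matching the characters.} Trivialize the local systems over the ball. Consider the category of finite-dimensional vector spaces equipped with a holomorphic family of subspaces that span the whole space. The Krull--Schmidt theorem holds in this category. The family $\Ho^{n,0}(X_t)$ and its span form an object, which is the direct sum of the objects defined by the $U_\chi$.

The derivative of the family of subspaces is the IVHS. So corollary \ref{scalar} shows that the summands with $\chi\ne1$ are indecomposable. The summand with $\chi=1$ is a sum of one-dimensional objects. We obtain a bijection $\chi\mapsto\chi'$ of nontrivial characters and flat isomorphisms $\Phi$ between the corresponding summands. Comparing annihilators in $V$ gives $I_\chi=I'_{\chi'}$. By corollary \ref{scalar}, $L_\chi\cong L'_{\chi'}$. Once such an isomorphism is fixed, $\Phi$ acts on $U_\chi$ as multiplication by a nowhere zero holomorphic function $c(t)$.

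\emph{Step 3: recovering the exponents.} The $n$-form on $X_t$ attached to $y\in U_\chi$ is
$$\omega_y=y\textstyle\prod_i t_i^{-\alpha_i(\chi)},$$
where $t_i\in V_i$ are the components of $t$. The eigenspace containing it is the cohomology of $Y\setminus D_\chi$ with coefficients in the corresponding local system of rank one. There, the Gauss--Manin derivative in a direction $a\in V_i$ is
\begin{equation}\label{gm}
\nabla_a[\omega_y]=-\alpha_i(\chi)\,[(a/t_i)\,\omega_y].
\end{equation}
This depends only on the product $ay$. The same holds for the forms $\omega'_y$ on $X_t'$.

Differentiating $\Phi[\omega_y]=c\,[\omega'_y]$, we see that $(\partial_ac)\,y$ also depends only on $ay$. Take independent $u,v\in\Ho^0(E)$, a section $x\in\Ho^0(D_i-E)$ and a nonzero $z\in\Ho^0(M-E)$. Then
$$(\partial_{ux}c)\,vz=(\partial_{vx}c)\,uz,$$
so $\partial_{ux}c=0$. The products $ux$ span $V_i$, and therefore $c$ is constant. Taking $a=t_i$ in (\ref{gm}) now gives $\alpha_i(\chi)=\alpha_i'(\chi')$ for all $i$.

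The covers are totally ramified, so $(\alpha_i)_i$ and $(\alpha_i')_i$ both embed $G^*$ in $(\Q/\Z)^r$. Hence $\chi\mapsto\chi'$, extended by $1\mapsto1$, is an automorphism of $G^*$. It identifies the building data of $X_s$ with those of $X_s'$.
\end{proof}

\begin{rem}\label{example}
The $G$-action cannot be omitted from theorem \ref{main2} ii), even for very general covers. Let $D_1,D_2,D_3\subset\PP^2$ be very general curves of degree $7d$, with $d\gg0$. Let $X$ be the $(\Z/7)^2$-cover whose characters have exponents $\alpha_i=x_i/7$, where
$$x\in\{0,\dots,6\}^3,\qquad x_1+2x_2+4x_3\equiv0\pmod 7,$$
and whose line bundles are $L_x=\cO(d(x_1+x_2+x_3))$. Let $X'$ be the member of the same family obtained by interchanging $D_2$ and $D_3$. Its characters are the solutions of $x_1+4x_2+2x_3\equiv0$.

Every transposition of the coordinates exchanges the two sets of solutions, and a nonzero solution has at most one zero coordinate. To each nonzero solution apply a transposition that depends only on its support and preserves that support. This gives a bijection of characters preserving $D_\chi$ and $L_\chi$. Since $\rho_\chi$ depends only on these data, $X$ and $X'$ have isomorphic IVHS.

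On the other hand, no nontrivial automorphism of $\PP^2$ preserves $D$, and the two sets of exponents are different. By theorem \ref{main3}, the surfaces $X$ and $X'$ have non-isomorphic Hodge structures. In particular, they are not isomorphic.
\end{rem}

\end{document}
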